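\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\tri}{\opname{tri}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}

\title{An elementary proof that acyclic c-vectors are the real Schur roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of N\'ajera Ch\'avez's theorem that the
$\mathbf c$-vectors of an acyclic quiver are its real Schur roots and their
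negatives. It uses only long exact sequences, the Euler form and a descent on
dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The $\mathbf c$-vectors of Fomin and Zelevinsky \cite{FZ} record how the
coefficients of a cluster algebra change under mutation. For an acyclic quiver,
N\'ajera Ch\'avez \cite{NC} identified them, up to sign, with the real Schur roots.
His argument combines the cluster category, the tropical duality of \cite{NZ} and a
theorem of Nagao \cite{Nagao} on Ginzburg dg algebras. Other approaches go through
$\tau$-tilting theory \cite{Fu} or semi-invariants \cite{IOTW}. The lightest one we
know, and the closest to ours, is that of Speyer and Thomas \cite{ST}, who describe
the $\mathbf c$-matrices by exceptional sequences, in the wider skew-symmetrizable
setting. It rests on Hubery's theorem on complements and connectedness in the cluster
complex \cite{Hubery}, the acyclicity of Hom--Ext quivers \cite{BRT1}, a bijection
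between clusters and noncrossing exceptional sequences \cite{BRT2}, and the
frameworks of \cite{RS}. In this note we prove the theorem directly from the mutation
rule. We use none of these results, and we need no tilting theory, braid group action
or Auslander--Reiten translation. Sign-coherence is obtained along the way.

We work with two-term simple-minded collections, which turn out to be the collections
of \cite{ST}, and we mutate them by the usual triangles \cite{KY,KQ}. The
simplification comes from one observation, Lemma~\ref{positivity}, which says that
certain complexes are modules. Applied once, it shows that the members of any
collection are rigid, and rigidity alone forces the Fomin--Zelevinsky rule. Applied
again, it gives an inequality that lets us mutate any collection back to the simple
modules. The general plan of this last step, an induction on the rank combined with
the passage to a smaller module, is taken from the connectedness proofs for tilting
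objects \cite{HU,Hubery}. Here it reduces to a computation with two vectors.

Section~\ref{reminders} fixes the notation and recalls two classical lemmas, with
their proofs. The theorem is proved in section~\ref{main}, and
section~\ref{examples} illustrates the descent.

\section{Reminders}\label{reminders}

Throughout, $Q$ is a finite acyclic quiver with vertices $1,\dots,n$. A \emph{module}
is a finite-dimensional representation of $Q$ over an algebraically closed field $k$.

\subsection{Mutation and $\mathbf c$-vectors}
Put $[b]_+=\max(b,0)$. Consider integer $2n\times n$ matrices $(b_{ij})$ with
skew-symmetric upper half, and call $c_1,\dots,c_n$ the columns of the lower half.
\emph{Mutation} at $l\le n$ is the involution $\mu_l$ given by
\[
b'_{ij}=\begin{cases}-b_{ij}&\text{if } l\in\{i,j\},\\
b_{ij}+[b_{il}]_+[b_{lj}]_+-[-b_{il}]_+[-b_{lj}]_+&\text{otherwise.}\end{cases}
\]
Let $\tilde B_Q$ have upper half $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$ and lower half the
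identity. The \emph{$\mathbf c$-vectors} of $Q$ are the vectors $c_j$ of all matrices
obtained from $\tilde B_Q$ by iterated mutation.

Suppose that $\varepsilon c_l$ has nonnegative entries, where $\varepsilon=\pm1$.
Checking the possible signs, we can rewrite the rule as
\begin{gather}
c'_l=-c_l,\qquad c'_j=c_j+[\varepsilon b_{lj}]_+\,c_l,\label{cmut}\\
b'_{lj}=-b_{lj},\qquad
b'_{ij}=b_{ij}+[\varepsilon b_{lj}]_+\,b_{il}+[\varepsilon b_{li}]_+\,b_{lj},\label{bmut}
\end{gather}
for $i,j\in\{1,\dots,n\}\setminus\{l\}$. In particular, if $b_{ij}=\omega(c_i,c_j)$
for all $i,j\le n$ and some skew-symmetric bilinear form $\omega$, then
$b'_{ij}=\omega(c'_i,c'_j)$ for all $i,j\le n$ (\emph{cf.}~\cite{NZ}).

\subsection{The derived category}
Let $\cd$ be the bounded derived category of modules, with shift $\Sigma$. We write
$\Hom^p(X,Y)=\Hom(X,\Sigma^pY)$ and $\Hom^*=\bigoplus_p\Hom^p$. Between modules,
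$\Hom^p$ vanishes for $p\ne0,1$. Hence each object of $\cd$ is the direct sum of its
shifted cohomology modules \cite{Happel}. We denote by $\tri(X_1,\dots,X_r)$ the
smallest strictly full triangulated subcategory containing $X_1,\dots,X_r$.

The simple modules $S_1,\dots,S_n$ identify $K_0(\cd)$ with $\Z^n$, so that the class
$[X]$ of a module is its dimension vector. The \emph{Euler form} on $\Z^n$ is given by
$\langle X,Y\rangle=\sum_p(-1)^p\dim\Hom^p(X,Y)$. We write $|v|$ for the sum of the
entries of $v\in\Z^n$, which may be negative, and $|X|$ for $|[X]|$. Let $P$ be the
direct sum of the $n$ indecomposable projective modules and $I$ that of the $n$
indecomposable injective ones. Then
\[
\langle P,X\rangle=|X|=\langle X,I\rangle .
\]

\subsection{Exceptional modules}
A module $M$ is \emph{exceptional} if it is indecomposable and $\Ext^1(M,M)=0$. The
dimension vectors of exceptional modules are the \emph{real Schur roots}, and they form
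the set $\Phi^{re,Sch}$. By vector space duality this set is the same for $Q$ and
$Q^{op}$, so the choice between left and right modules does not matter.

\begin{lemma}[\cite{HR}]\label{brick}
If $M$ is exceptional, then $\End(M)=k$.
\end{lemma}

\begin{proof}
Let $N$ be the image of an endomorphism $f$. As $\Ext^2$ vanishes, the sequence
$0\to N\to M\to M/N\to0$ is the pushout along $f\colon M\to N$ of a sequence
$0\to M\to E\to M/N\to 0$. The pushout square gives an exact sequence
$0\to M\to N\oplus E\to M\to0$, which splits. By Krull--Schmidt, $N=0$ or $N=M$. Thus
$\End(M)$ is a finite-dimensional division algebra over $k$.
\end{proof}

For $M$ exceptional and $Y\in\cd$, define $L_MY$, as in \cite{Bondal}, to be the cone
of the evaluation map $\bigoplus_p\Hom^p(M,Y)\otimes\Sigma^{-p}M\to Y$. Since
$\Hom^*(M,M)=k$, the functor $\Hom^*(M,-)$ turns this map into an isomorphism.
Therefore
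\begin{equation}\label{proj}
\Hom^*(M,L_MY)=0,\qquad [L_MY]=[Y]-\langle M,Y\rangle[M].
\end{equation}

\begin{lemma}[\cite{Ringel}]\label{filt}
Let $X_1,\dots,X_r$ be modules with $\dim\Hom(X_i,X_j)=\delta_{ij}$. Then every module
in $\tri(X_1,\dots,X_r)$ has a filtration whose factors are among the $X_i$.
\end{lemma}

\begin{proof}
The class $\cF$ of modules with such a filtration is closed under extensions. We show
that it contains the kernel and cokernel of any map $f\colon Y\to Z$ in $\cF$, by
induction on $|Y|$. For $Y\neq0$, let $X\subset Y$ be the first step of a filtration.
If $f(X)=0$, apply the induction hypothesis to $Y/X\to Z$. Otherwise let $Z_p$ be the
first step of a filtration of $Z$ that contains $f(X)$. The map $X\to Z_p/Z_{p-1}$ is
nonzero, hence invertible. So $Z_p=Z_{p-1}\oplus f(X)$ and $Z/f(X)\in\cF$, and $f$ has
the same kernel and cokernel as $Y/X\to Z/f(X)$. This completes the induction. By the
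long exact cohomology sequence, the objects with all cohomology in $\cF$ form a
triangulated subcategory, and it contains the $X_i$.
\end{proof}

\subsection{Simple-minded collections}
The following notion is that of a two-term simple-minded collection
(see \cite{KY,BY}), up to a shift.

\begin{definition}
A \emph{collection} is a finite family $C=(C_1,\dots,C_r)$ in $\cd$ such that
\begin{itemize}
\item[(a)] each $C_i$ is isomorphic to $X_i$ or to $\Sigma^{-1}X_i$ for a module $X_i$;
\item[(b)] $\End(C_i)=k$, and $\Hom^p(C_i,C_j)=0$ for $i\ne j$ and $p\le0$;
\item[(c)] $\tri(C_1,\dots,C_r)=\cd$.
\end{itemize}
We call $C_i$, and its index $i$, \emph{positive} in the first case of (a) and
\emph{negative} in the second. We put
\[
c_i=[C_i],\qquad b_{ij}=\langle c_j,c_i\rangle-\langle c_i,c_j\rangle,
\]
and we let $\tilde B(C)$ be the matrix with upper part $(b_{ij})$ and lower columns
$c_i$.
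\end{definition}

For instance, $S=(S_1,\dots,S_n)$ is a collection. Since $\dim\Ext^1(S_i,S_j)$ is the
number of arrows $i\to j$, we have $\tilde B(S)=\tilde B_Q$. In any collection,
\begin{equation}\label{orth}
\Hom^*(C_i,C_j)=0\quad\text{if $i$ is negative and $j$ is positive.}
\end{equation}
Indeed, $\Hom^p(C_i,C_j)=\Hom^{p+1}(X_i,X_j)$ vanishes for $p\ge1$, and (b) covers
$p\le0$.

\section{Main result}\label{main}

\begin{theorem}[\cite{NC}]\label{thm}
A vector of $\Z^n$ is a $\mathbf c$-vector of the acyclic quiver $Q$ if and only if it
belongs to $\Phi^{re,Sch}\cup-\Phi^{re,Sch}$.
\end{theorem}

The proof has three steps: collections are made of exceptional modules, they can be
mutated, and they can all be mutated to $S$. The first and third steps rely on the
following observation.

\begin{lemma}\label{positivity}
Let $U\to Y\to V\to\Sigma U$ be a triangle with $\Hom^*(U,V)=0$. If $Y=I$, then $U$ is
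a module. If $Y=P$, then $V$ is a module.
\end{lemma}

\begin{proof}
Let $N$ be a module and $p\ne0$. If $Y=I$ and $\Sigma^pN$ is a summand of $U$, then
$\Hom(\Sigma^pN,U)\cong\Hom(\Sigma^pN,I)=0$, so $N=0$. If $Y=P$ and $\Sigma^pN$ is a
summand of $V$, then $\Hom(V,\Sigma^pN)\cong\Hom(P,\Sigma^pN)=0$, so again $N=0$.
\end{proof}

\begin{proposition}\label{structure}
In any collection the modules $X_i$ are exceptional, and there is a total order $\prec$
on the indices such that $\Hom^*(C_j,C_i)=0$ for $i\prec j$. The $c_i$ form a basis of
$\Z^n$; in particular, there are $n$ of them.
\end{proposition}

\begin{proof}
Let $\cd^+$ and $\cd^-$ be the triangulated subcategories generated by the positive and
by the negative members. By \eqref{orth}, $\Hom^*(\cd^-,\cd^+)=0$. Let $\cd^-*\cd^+$
be the class of objects $Y$ that fit into a triangle
\[
U\to Y\to V\to\Sigma U,\qquad U\in\cd^-,\quad V\in\cd^+.
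\]
Extensions in the opposite order split, so $\cd^+*\cd^-\subset\cd^-*\cd^+$. As $*$ is
associative, by the octahedral axiom, $\cd^-*\cd^+$ is closed under extensions. It is
also closed under shifts, so it equals $\cd$ by (c).

Put $e_{ij}=\dim\Ext^1(X_i,X_j)$ and take $Y=P$. By Lemmas \ref{positivity} and
\ref{filt}, we have $[V]=\sum_{i\text{ positive}}p_i[X_i]$ with all $p_i\ge0$. For $j$
positive, this gives
\[
0<|X_j|=\langle P,X_j\rangle=\langle V,X_j\rangle=p_j-\sum_{i\text{ positive}}p_ie_{ij}.
\]
So, among positive indices, $e_{ij}\ne0$ implies $p_i<p_j$. Now take $Y=I$. In the same
way $[U]=\sum_{j\text{ negative}}q_j[X_j]$ with all $q_j\ge0$, and for $i$ negative
\[
0<|X_i|=\langle X_i,I\rangle=\langle X_i,U\rangle=q_i-\sum_{j\text{ negative}}e_{ij}q_j.
\]
So, among negative indices, $e_{ij}\ne0$ implies $q_i>q_j$.

In particular $e_{ii}=0$ for all $i$, and $X_i$ is exceptional. To get $\prec$, list
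the positive indices by weakly increasing $p_i$, and then the negative ones by weakly
decreasing $q_i$. In this order the matrix $(\langle c_i,c_j\rangle)$ is unitriangular,
so the $c_i$ are linearly independent. They span $\Z^n$ by (c).
\end{proof}

\begin{proposition}\label{mutation}
For each collection $C$ and each index $l$, there is a collection $C'$ with
$\tilde B(C')=\mu_l\tilde B(C)$.
\end{proposition}

\begin{proof}
By the remark following \eqref{bmut}, it is enough to find a collection $C'$ whose
classes are given by \eqref{cmut}. The duality $\Sigma^{-1}\Hom_k(-,k)$ exchanges the
collections of $Q$ and of $Q^{op}$, and it changes the signs of all $c_i$ and $b_{ij}$.
So we may assume that $E=C_l$ is positive. By Proposition~\ref{structure},
$\Hom^*(E,E)=k$.

Put $C'_l=\Sigma^{-1}E$. For $j\ne l$, let $r_j=\dim\Hom^1(E,C_j)$ and form the triangle
\begin{equation}\label{triangle}
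C_j\to C'_j\to E^{r_j}\to\Sigma C_j
\end{equation}
whose last map is given by a basis of $\Hom^1(E,C_j)$. Clearly $C'$ satisfies (c). The
connecting map $\Hom(E,E^{r_j})\to\Hom^1(E,C_j)$ is bijective, so the long exact
sequences give
\[
\Hom^p(E,C'_j)=0\ \text{ for }p\le1,\qquad \Hom^p(C'_j,E)=0\ \text{ for }p\le-1.
\]
This is (b) for the pairs involving $l$. For $i,j\ne l$ and $p\le0$ we have
\[
\Hom^p(C'_i,C'_j)\cong\Hom^p(C_i,C'_j)\cong\Hom^p(C_i,C_j),
\]
first because $\Hom^{\le1}(E,C'_j)=0$ and then because $\Hom^{\le0}(C_i,E)=0$. So $C'$
satisfies (b). In particular $C'_j$ is indecomposable, hence a shifted module. By
\eqref{triangle} its cohomology lies in degrees $0$ and $1$, which proves (a).

Thus $C'$ is a collection, with $c'_l=-c_l$ and $c'_j=c_j+r_jc_l$. It remains to see
that $r_j=[b_{lj}]_+$. If $j$ is positive, let $s=\dim\Hom^1(C_j,E)$; then
$\langle c_l,c_j\rangle=-r_j$ and $\langle c_j,c_l\rangle=-s$. If $j$ is negative, let
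$s=\dim\Hom^2(E,C_j)$; then $\langle c_l,c_j\rangle=s-r_j$ and
$\langle c_j,c_l\rangle=0$. In both cases
\[
b_{lj}=r_j-s,\qquad\langle c'_j,c'_j\rangle=1\pm r_js.
\]
Proposition~\ref{structure}, applied to $C'$, gives $\langle c'_j,c'_j\rangle=1$. Hence
$r_js=0$, and so $r_j=[b_{lj}]_+$.
\end{proof}

We call $C'$ the \emph{mutation} of $C$ at $l$. The next inequality drives the descent.

\begin{lemma}\label{inequality}
Let $M$ and $X$ be exceptional modules with $\Hom^*(M,X)=0$. Put $m=|M|$, $x=|X|$ and
$a=\langle X,M\rangle$. Then $x(am-x)<m^2$.
\end{lemma}

\begin{proof}
Let $V=L_XL_MI$, and complete the composite $I\to L_MI\to V$ to a triangle
$U\to I\to V\to\Sigma U$. By \eqref{proj}, $\Hom^*(X,V)=0$. We also have
$\Hom^*(M,V)=0$, because $\Hom^*(M,-)$ vanishes on $X$ and on $L_MI$. The octahedral
axiom shows that $U\in\tri(M,X)$. So $\Hom^*(U,V)=0$, and $U$ is a module by
Lemma~\ref{positivity}. Using \eqref{proj} twice, we find
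\[
[U]=m[M]+(x-am)[X].
\]
Since $\langle M,U\rangle=m\neq0$, the module $U$ is nonzero. Thus
$0<|U|=m^2-x(am-x)$.
\end{proof}

\begin{proposition}\label{descent}
Let $C$ be a collection and $J\subset\{1,\dots,n\}$. Some sequence of mutations at
indices in $J$ leads from $C$ to a collection in which all indices in $J$ are positive.
\end{proposition}

\begin{proof}
We use induction on $\#J$. If $\#J\le1$, at most one mutation is needed. Let
$\#J\ge2$. Call a collection \emph{accessible} if it is obtained from $C$ by mutations
in $J$, and suppose that every accessible collection has a negative index in $J$.

By \eqref{cmut}, the lattice $\Lambda=\bigoplus_{j\in J}\Z c_j$ is the same for all
accessible collections. For each of them the matrix
$(\langle c_i,c_j\rangle)_{i,j\in J}$ is unitriangular with respect to $\prec$, so
there are unique vectors $t_i\in\Lambda$ such that
\[
\langle t_i,c_j\rangle=-\delta_{ij}\qquad(i,j\in J).
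\]
Mutation at $j\in J$ changes each class by a multiple of $c_j$, so it leaves $t_i$
unchanged for $i\ne j$.

Take any accessible collection and any $l\in J$, and put $m=|t_l|$. We shall show that
$m>0$, and that $|t_j|<m$ for some accessible collection and some $j\in J$. This
yields an infinite decreasing sequence of positive integers, a contradiction.

By induction, we can mutate in $J\setminus\{l\}$ until all indices in $J\setminus\{l\}$
are positive. This does not change $t_l$. By our supposition $l$ is now negative, say
$C_l=\Sigma^{-1}M$. By \eqref{orth}, $\Hom^*(M,C_i)=0$ for all $i\in J\setminus\{l\}$.
Hence $t_l=[M]$ and $m=|M|>0$.

Let $j$ be the last element of $J\setminus\{l\}$ for $\prec$. Put $X=C_j$, $x=|X|$ and
$a=\langle X,M\rangle$. Then
\begin{equation}\label{pairings}
\langle X,c_j\rangle=1,\qquad\langle X,c_l\rangle=-a,\qquad
\langle X,c_i\rangle=0\ \text{ for }i\in J\setminus\{j,l\}.
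\end{equation}
It follows that $t_j=a[M]-[X]$, so $|t_j|=am-x$. If $am-x<m$, we are done.

Otherwise $am-x\ge m$. Then $a>0$, and $x<m$ by Lemma~\ref{inequality}. We have
$b_{jl}=a$, and $b_{ji}=-\dim\Ext^1(C_i,X)\le0$ for $i\in J\setminus\{j,l\}$. So
mutation at $j$ gives
\[
c'_j=-[X],\qquad c'_l=a[X]-[M],\qquad c'_i=c_i\ \text{ for }i\in J\setminus\{j,l\}.
\]
By \eqref{pairings}, the new collection has $t'_j=[X]$, and $|t'_j|=x<m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $M$ be an exceptional module. We first place $\Sigma^{-1}M$ in a collection. Let
$M^\perp$ be the category of modules $N$ with $\Hom^*(M,N)=0$ (\emph{cf.}~\cite{GL}).
It is closed under kernels and cokernels, because the cone of a map of modules $f$ is
$\operatorname{coker}f\oplus\Sigma\ker f$. So it is an exact abelian subcategory, and
its objects have finite length. By \eqref{proj}, it contains the cohomology modules of
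$L_MS_1,\dots,L_MS_n$. Let $X_1,\dots,X_r$ be the distinct composition factors of these
modules in $M^\perp$, and put
\[
C=(\Sigma^{-1}M,X_1,\dots,X_r).
\]
Condition (a) is clear. Condition (b) follows from Lemma~\ref{brick}, Schur's lemma in
$M^\perp$ and the equalities $\Hom^*(M,X_i)=0$. Finally $\tri(C)$ contains $M$ and every
$L_MS_i$, hence every $S_i$, which gives (c).

By Proposition~\ref{descent} with $J=\{1,\dots,n\}$, we can mutate $C$ to a collection
whose $n$ members are all modules. By Lemma~\ref{filt}, each $S_i$ is filtered by these
members, so it is one of them. After renumbering the members of $C$, we have therefore
mutated $\tilde B(C)$ to $\tilde B(S)=\tilde B_Q$. As matrix mutations are involutions,
$\tilde B(C)$ is an iterated mutation of $\tilde B_Q$. So $-[M]$ is a
$\mathbf c$-vector, and one more mutation shows that $[M]$ is one too.

Conversely, by Proposition~\ref{mutation}, every iterated mutation of
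$\tilde B_Q=\tilde B(S)$ has the form $\tilde B(C)$ for a collection $C$. By
Proposition~\ref{structure}, its vectors $c_i=\pm[X_i]$ lie in
$\Phi^{re,Sch}\cup-\Phi^{re,Sch}$.
\end{proof}

\section{Examples}\label{examples}

Both cases in the proof of Proposition~\ref{descent} already occur for the Kronecker
quiver $1\rightrightarrows2$, whose Euler form is
$\langle u,v\rangle=u_1v_1+u_2v_2-2u_1v_2$. We denote a collection by its pair of
classes $(c_1,c_2)$.

\begin{example}
Take $[M]=(2,1)$ and $[X]=(3,2)$. Then $m=3$, $x=5$ and $a=2$, so $am-x=1<m$. We are in
the first case. The descent passes to the index of $X$ and makes the other index
positive, that is, it mutates at the negative member:
\[
\bigl(-(2,1),(3,2)\bigr)\xrightarrow{\ \mu_1\ }\bigl((2,1),-(1,0)\bigr)
\xrightarrow{\ \mu_2\ }\bigl((0,1),(1,0)\bigr).
\]
\end{example}

\begin{example}
Take $[M]=(1,2)$ and $[X]=(0,1)$. Always mutating at the negative member would now
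produce the classes $-(2,3),-(3,4),\dots$ and never stop. Here $m=3$, $x=1$ and $a=2$,
so $am-x=5\ge m$. We are in the second case, and the descent begins by mutating at $X$:
\begin{align*}
\bigl(-(1,2),(0,1)\bigr)&\xrightarrow{\ \mu_2\ }\bigl(-(1,0),-(0,1)\bigr)\\
&\xrightarrow{\ \mu_1\ }\bigl((1,0),-(0,1)\bigr)
\xrightarrow{\ \mu_2\ }\bigl((1,0),(0,1)\bigr).
\end{align*}
\end{example}

\end{document}
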